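\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\red}{\mathrm{Re}D}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The random Schr\"odinger equation: a short proof of homogenization
in time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Ryzhik proved that, in a weak time-dependent Gaussian potential, the
low frequency part of a slowly varying wave has a deterministic limit after
phase compensation. We give a short self-contained proof. When the Duhamel
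series is written in a symmetric form, all Wick pairings of a given order have
the same value. Each moment of the wave field then becomes the integral of a
bounded function against a finite measure that does not depend on the small
parameter, and the theorem follows from one application of dominated
convergence. The same formula gives their Gaussian limits for the high
frequencies and for the corrector, and the limit of the Wigner transform of the
corrector.
\end{abstract}

\section{Introduction}

This paper concerns the weakly random Schr\"odinger equation with slowly
varying data,
\begin{equation}\label{eq:main}
i\partial_t\phi+\frac12\Delta\phi-\eps V(t,x)\phi=0,\qquad
\phi(0,x)=\phi_0(\kappa x),\qquad x\in\R^d,
\end{equation}
where $\eps,\kappa\ll1$. Our aim is a simple proof of the homogenization
theorem of Gu and Ryzhik~\cite[Theorem~1.1]{GR}, which describes the solution
at times of order $\eps^{-2}$.

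We keep their setting. The Fourier transform is
$\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$. The potential
\[
V(t,x)=\int_{\R^d}e^{ip\cdot x}\frac{\tilde V(t,dp)}{(2\pi)^d},\qquad
\tilde V^*(t,dp)=\tilde V(t,-dp),
\]
is a real, centered, stationary Gaussian field with
\begin{equation}\label{eq:cov}
\E\{\tilde V(s,dp)\tilde V(s',dp')\}
=(2\pi)^de^{-\g(p)|s-s'|}\hat R(p)\,\delta(p+p')\,dp\,dp'.
\end{equation}
The functions $\hat R$ and $\g$ are even and nonnegative, and we assume that
\begin{equation}\label{eq:hyp}
\hat R\in L^1(\R^d),\qquad \rho:=\frac{\hat R}{(2\pi)^d\g}\in L^1(\R^d).
\end{equation}
The values of $\g$ on the set $\{\hat R=0\}$ are irrelevant, so we may take
$\g>0$ almost everywhere.

\subsubsection*{The compensated wave function}

Following Bal, Komorowski and Ryzhik~\cite{BKR}, we remove the phase of the
free evolution and set
\begin{equation}\label{eq:zeta}
\zeta_\eps(t,k)=\kappa^d\hat\phi\Big(\frac t{\eps^2},k\Big)
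e^{i|k|^2t/(2\eps^2)},\qquad
\psi_\eps(t,\xi)=\zeta_\eps(t,\kappa\xi).
\end{equation}
Thus $\psi_\eps$ records the frequencies of order $\kappa$, and
$\psi_\eps(0,\xi)=\hat\phi_0(\xi)$. As in~\cite{BKR,GR}, the solution of
\eqref{eq:main} is understood as the sum of its Duhamel series, whose
convergence we check in Section~\ref{sec:duhamel}. The limits are expressed
through
\begin{equation}\label{eq:D}
D(p,k)=\frac{2\hat R(p)}{(2\pi)^d[\g(p)-i(|k|^2-|k-p|^2)/2]},\qquad
D(k)=\int_{\R^d}D(p,k)\,dp.
\end{equation}

\subsection*{Homogenization of the low frequencies}

For $\kappa=1$, the compensated wave function has a random Gaussian
limit~\cite{BKR}. For time-independent potentials and slowly varying data,
deterministic limits were found in~\cite{ZB,CKR}. The main result of~\cite{GR}
is that, in the present model, the limit is deterministic for
$\kappa=\eps^\alpha$ with any $\alpha>0$.

\begin{theorem}\label{thm:homo}
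Assume \eqref{eq:hyp}, let $\phi_0\in L^1\cap L^2(\R^d)$, and let
$\kappa=\kappa(\eps)\to0$ as $\eps\to0$. For every $t>0$ and $\xi\in\R^d$,
\[
\psi_\eps(t,\xi)\to\bar\psi(t,\xi):=\hat\phi_0(\xi)e^{-\frac12D(0)t}
\qquad\hbox{as }\eps\to0,
\]
in $L^r(\Omega)$ for all $r<\infty$, and in particular in probability.
\end{theorem}

This contains \cite[Theorem~1.1]{GR}, which is stated for
$\kappa=\eps^\alpha$, Schwartz data and $\rho\in L^1\cap L^\infty$.

\subsubsection*{The earlier proof and the present one}

The only earlier proof we know is that of~\cite{GR}. It splits each moment
according to the pairing of the Gaussian factors and the ordering of all time
variables. One bounds the terms uniformly, shows that pairings of
non-consecutive times are negligible by appealing to~\cite[Lemma~3.6]{BKR},
discards the pairings that join different copies of the wave function,
evaluates the remaining ones, and counts their orderings. A martingale approach
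to compensated wave functions was developed later by Gu and
Komorowski~\cite{GK}, but it requires a potential that is white in time.

In our proof the times are not ordered. The Duhamel phase is the integral of
the kinetic energy along a path in frequency space, so it is a symmetric
function of the collisions. Hence all pairings of a given order are
\emph{equal}, for every $\eps$, and there are no diagrams to classify, estimate
or count. If the two times of a pair are written as $s$ and $s+\eps^2\tau$, the
measure of integration becomes finite and independent of $\eps$. For a fixed
point of the integration domain, the intervals $[s,s+\eps^2\tau)$ are disjoint
when $\eps$ is small. The integrand then factorizes, and the series sums to an
exponential.

Several ingredients have precedents. Rescaling the time difference within a
pair is classical in the weak coupling limit~\cite{Davies}. Expansions over
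collections of time pairs are used for open quantum systems~\cite{DF}, and
Mukherjee and Varadhan~\cite{MV} represent the polaron measure by a Poisson
process of intervals. For the first moment, our Lemma~\ref{lem:moment} is a
series counterpart of the Feynman--Kac formulas of~\cite{GKR,Gu}, which use an
extension of the covariance to complex arguments. In~\cite{GR2}, the symmetry
of the sum over pairings is used after passing to the limit, in a regime where
the phase disappears. The observation that the decay of $\hat\phi_0$ decouples
different copies of the wave function comes from~\cite{GR}. Our contribution is
to symmetrize with the phase included, and to notice that this makes the
diagram estimates unnecessary.

\subsection*{The high frequencies and the fluctuations}

The other three theorems of~\cite{GR} follow from the same formula. They are
not needed for Theorem~\ref{thm:homo}. For these results we assume, as
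in~\cite{GR}, that
\begin{equation}\label{eq:hyp2}
\kappa=\eps^\alpha\hbox{ with }\alpha>0,\qquad \phi_0\in\mathcal S(\R^d),
\qquad\rho\in L^1\cap L^\infty(\R^d).
\end{equation}
We also ask that the frequency $k$ at which the wave is observed be
\emph{regular}, meaning that $\hat R$ and $\g$ are continuous at $k$ and
$\g(k)>0$. This is not listed in~\cite{GR}, but continuity is used there when
limits are taken inside $\hat R$ and $\g$. Some such condition is unavoidable:
the limits involve the number $D(k,k)$, while the law of $V$ does not change if
$\hat R$ is modified on a null set.

The variances are given by the kinetic equation
\begin{equation}\label{eq:kinetic}
\partial_t\bar W+k\cdot\nabla_x\bar W
=\int_{\R^d}\red(p,k)\,[\bar W(t,x,k-p)-\bar W(t,x,k)]\,dp
\end{equation}
with the data $\|\hat\phi_0\|_2^2\delta(x)\delta(k)$. To write its collision
series, consider the paths $q$ from $0$ to $k$ with $m\ge1$ jumps:
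\[
q(u)=q_j\ \hbox{ for }v_{j+1}\le u<v_j,\qquad
t=v_0>v_1>\dots>v_{m+1}=0,\qquad q_0=k,\quad q_m=0.
\]
Let $M_k$ be the measure on such paths whose part with $m$ jumps is
\[
e^{-\int_0^t\red(q(u))du}\prod_{j=1}^m\red(q_{j-1}-q_j,q_{j-1})\,
dv_1\dots dv_m\,dq_1\dots dq_{m-1}.
\]
The scattering part of the solution of \eqref{eq:kinetic} and its integral in
$x$ are
\[
\bar W_{\delta,s}(t,x,k)=\|\hat\phi_0\|_2^2\int\delta\Big(x-\int_0^tq(u)du\Big)dM_k,
\qquad
\widehat W_{\delta,s}(t,k)=\|\hat\phi_0\|_2^2\int dM_k.
\]
The remaining, ballistic, part is supported at $k=0$.

\begin{theorem}\label{thm:high}
Let $t>0$ and let $\xi\ne0$ be regular. Then
$\Psi_\eps(t,\xi)=\kappa^{-d/2}\zeta_\eps(t,\xi)$ converges in law to a centered
complex Gaussian variable $Z$ with $\E\{|Z|^2\}=\widehat W_{\delta,s}(t,\xi)$
and $\E\{Z^2\}=0$.
\end{theorem}

The corrector to the homogenized limit is
$\U_\eps(t,\xi)=\kappa^{-d/2}(\psi_\eps(t,\xi)-\E\{\psi_\eps(t,\xi)\})$.

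\begin{theorem}\label{thm:cor}
Let $0$ be regular, $t>0$ and $\xi\in\R^d$. Then $\U_\eps(t,\xi)$ converges in
law to a centered variable $Z$ with jointly Gaussian real and imaginary parts.
It satisfies $\E\{|Z|^2\}=\widehat W_{\delta,s}(t,0)$ and
\[
\E\{Z^2\}=-D(0,0)e^{-D(0)t}\int_0^t\!\int_{\R^d}
\hat\phi_0(\xi-p)\hat\phi_0(\xi+p)\,\chi_\alpha(v,p)\,dp\,dv,
\]
where $\chi_\alpha=0$ for $\alpha<1$, $\chi_1=e^{-i|p|^2v}$, and
$\chi_\alpha=1$ for $\alpha>1$.
\end{theorem}

\begin{theorem}\label{thm:wig}
Let $0$ be regular, $\alpha\in(0,1)$, $\beta=2-\alpha$, and
\[
W_\eps(t,x,\xi)=\int_{\R^d}\U_\eps\Big(t,\xi+\frac{\eps^\beta\eta}2\Big)
\U_\eps^*\Big(t,\xi-\frac{\eps^\beta\eta}2\Big)e^{i\eta\cdot x}
\frac{d\eta}{(2\pi)^d}.
\]
For all $t>0$ and $\varphi\in\mathcal S(\R^{2d})$ we have, in probability,
\[
\int_{\R^{2d}}W_\eps(t,x,\xi)\varphi^*(x,\xi)\,dx\,d\xi\to
\int_{\R^{2d}}\bar W_{\delta,s}(t,x,0)\varphi^*(x,\xi)\,dx\,d\xi.
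\]
\end{theorem}

Section~\ref{sec:duhamel} derives the moment formula, and
Section~\ref{sec:low} deduces Theorem~\ref{thm:homo} from it. These two
sections are the entire proof of the main result. Theorem~\ref{thm:high} is the
subject of Section~\ref{sec:high}, and Section~\ref{sec:fluct} treats the
corrector. No result of~\cite{BKR} or~\cite{GR} is used.

\section{The Duhamel expansion and the moment formula}\label{sec:duhamel}

We fix $t>0$ and drop it from the notation for $\zeta_\eps$ and $\U_\eps$ when
possible. Signs $\sigma=\pm$ are identified with $\pm1$. As superscripts they
indicate conjugation: $z^+=z$ and $z^-=z^*$.

\subsubsection*{The symmetric Duhamel series}

In terms of $\zeta_\eps$, equation \eqref{eq:main} reads
\[
\zeta_\eps(t,k)=\hat\phi_0\Big(\frac k\kappa\Big)
-\frac i\eps\int_0^t\!\int_{\R^d}\frac{\tilde V(s/\eps^2,dp)}{(2\pi)^d}\,
e^{i(|k|^2-|k-p|^2)s/(2\eps^2)}\zeta_\eps(s,k-p)\,ds.
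\]
The $m$-th term of its iteration is an integral over $t>s_1>\dots>s_m>0$ and
$p_1,\dots,p_m$. Introduce the path
\[
K(u)=k-\sum_{j=1}^mp_j\one_{u<s_j},\qquad 0\le u\le t.
\]
The phase attached to $s_j$ is $s_j/(2\eps^2)$ times the jump of $|K|^2$ at
$s_j$, and $|K(t)|^2-|K(u)|^2$ is the sum of these jumps over $s_j>u$. The
kernel of the $m$-th term is therefore
\begin{equation}\label{eq:F}
F_\eps(K)=\hat\phi_0\Big(\frac{K(0)}\kappa\Big)
\exp\Big\{\frac i{2\eps^2}\int_0^t\big(|K(t)|^2-|K(u)|^2\big)du\Big\}.
\end{equation}
The path does not change when the couples $(s_j,p_j)$ are permuted. So we may
integrate over the whole cube:
\begin{equation}\label{eq:duhamel}
\zeta_\eps(k)=\sum_{m=0}^\infty\frac1{m!}\int_{(0,t)^m}\int_{\R^{md}}F_\eps(K)
\prod_{j=1}^m\frac{-i}{\eps}\,\frac{\tilde V(s_j/\eps^2,dp_j)}{(2\pi)^d}\,ds_j.
\end{equation}

We use Wick's formula~\cite[Chapter~1]{Janson}: the expectation of a product of
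centered jointly Gaussian variables is the sum, over all pairings of the
factors, of the products of the expectations of the pairs. There are $(2n-1)!!$
pairings of $2n$ factors, and none of an odd number. The integrals in
\eqref{eq:duhamel} are ordinary product integrals, without Wick ordering. They
are defined by bounded pointwise approximation of the kernel, which is
continuous in the $p_j$, by step functions. As \eqref{eq:cov} is a finite
measure, Wick's formula shows that the approximations converge in every
$L^r(\Omega)$, $r<\infty$. It also shows, since $(2rm-1)!!\le(2rm)^{rm}$, that
for $r\in\mathbb N$ the $L^{2r}(\Omega)$ norm of the $m$-th term is at most
\[
\|\hat\phi_0\|_\infty\frac{(t/\eps)^m}{m!}\big(2rm\|\hat R\|_1\big)^{m/2}.
\]
This is summable in $m$. For fixed $\eps$, we may thus multiply copies of
\eqref{eq:duhamel} and take expectations term by term.

\subsubsection*{The moment formula}

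Define a measure on $(0,\infty)\times\R^d$, even in $p$, by
\[
\mu(d\tau,dp)=(2\pi)^{-d}e^{-\g(p)\tau}\hat R(p)\,d\tau\,dp.
\]
Its mass is $\|\rho\|_1$. Integration in $\tau$ alone gives
\begin{equation}\label{eq:muD}
\int_{\tau>0}e^{i\tau(|k|^2-|k-p|^2)/2}\mu(d\tau,dp)=\frac12D(p,k)\,dp.
\end{equation}

Fix frequencies $k_1,\dots,k_N$ and signs $\sigma_1,\dots,\sigma_N$. A
\emph{link} is a point
\[
\ell=(a,b,s,\tau,p)\in\{1,\dots,N\}^2\times(0,t)\times(0,\infty)\times\R^d.
\]
It stands for two collisions: one of copy $a$ at time $s+\eps^2\tau$ with
momentum $p$, and one of copy $b$ at time $s$ with momentum $-p$. We call it a
\emph{loop} if $a=b$ and a \emph{bridge} otherwise. On the set of links we put
the signed measure
\[
\nu(d\ell)=-\sigma_a\sigma_b\,ds\,\mu(d\tau,dp),
\]
with summation over $a$ and $b$. Its total variation is $N^2t\|\rho\|_1$, and
it depends neither on $\eps$ nor on $\kappa$. Links $\ell_1,\dots,\ell_n$
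determine the paths
\begin{equation}\label{eq:paths}
K_c(u)=k_c-\sigma_c\sum_{j=1}^np_j
\big(\one_{a_j=c}\one_{u<s_j+\eps^2\tau_j}-\one_{b_j=c}\one_{u<s_j}\big),
\qquad c=1,\dots,N,
\end{equation}
and the weight
\[
H_\eps(\ell_1,\dots,\ell_n)=\prod_{c=1}^NF_\eps(K_c)^{\sigma_c}
\prod_{j=1}^n\one_{s_j+\eps^2\tau_j<t},\qquad
|H_\eps|\le\|\hat\phi_0\|_\infty^N.
\]

\begin{lemma}\label{lem:moment}
For all $\eps,\kappa>0$,
\begin{equation}\label{eq:moment}
\E\Big\{\prod_{c=1}^N\zeta_\eps(k_c)^{\sigma_c}\Big\}
=\sum_{n=0}^\infty\frac1{n!}\int H_\eps\,d\nu^{\otimes n}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Conjugating \eqref{eq:duhamel} turns $F_\eps$ into $F_\eps^*$, $-i$ into $i$,
and each $p_j$ in the path into $-p_j$. Multiply the $N$ series, and label each
collision by the copy $c_j$ it comes from. There are $m!/(m_1!\cdots m_N!)$
ways to label $m$ collisions so that copy $c$ receives $m_c$ of them. Hence the
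product equals
\[
\sum_{m=0}^\infty\frac1{m!}\sum_{c_1,\dots,c_m}\int
\prod_{c=1}^NF_\eps\Big(k_c-\sigma_c\sum_{j:\,c_j=c}p_j\one_{[0,s_j)}\Big)^{\sigma_c}
\prod_{j=1}^m\frac{-i\sigma_{c_j}}\eps\,
\frac{\tilde V(s_j/\eps^2,dp_j)}{(2\pi)^d}\,ds_j.
\]
Take the expectation, so that $m=2n$. The kernel is symmetric in the triples
$(c_j,s_j,p_j)$, so all $(2n-1)!!$ pairings give the same value. We keep the
pairing $\{1,2\},\dots,\{2n-1,2n\}$. By the same symmetry, we may require the
first time in each pair to be the later one, at the price of a factor $2^n$.
The numerical coefficient is now
\[
\frac{(2n-1)!!\,2^n}{(2n)!}=\frac1{n!}.
\]
By \eqref{eq:cov}, a pair consists of triples $(a,s',p)$ and $(b,s,-p)$ with
$s'>s$, and carries the measure
\[
-\frac{\sigma_a\sigma_b}{\eps^2}\,e^{-\g(p)(s'-s)/\eps^2}
\frac{\hat R(p)}{(2\pi)^d}\,dp\,ds'\,ds.
\]
The substitution $s'=s+\eps^2\tau$ turns this measure into $\nu$. It turns the
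kernel, together with the constraints $s'<t$, into $H_\eps$.~$\Box$

\section{Homogenization of the low frequencies}\label{sec:low}

Theorem~\ref{thm:homo} follows from the next statement by expanding
$\E\{|\psi_\eps-\bar\psi|^{2r}\}$, $r\in\mathbb N$, into moments.

\begin{proposition}\label{prop:low}
Under the assumptions of Theorem~\ref{thm:homo}, for all $N$ and
$\sigma_1,\dots,\sigma_N$,
\[
\E\Big\{\prod_{c=1}^N\psi_\eps(t,\xi)^{\sigma_c}\Big\}\to
\prod_{c=1}^N\bar\psi(t,\xi)^{\sigma_c}\qquad\hbox{as }\eps\to0.
\]
\end{proposition}

\noindent{\bf Proof.}
Apply \eqref{eq:moment} with all $k_c=\kappa\xi$. The integrand is bounded
uniformly in $\eps$, and the measure $\sum_n|\nu|^{\otimes n}/n!$ is finite. By
dominated convergence, it is enough to find the limit of
$H_\eps(\ell_1,\dots,\ell_n)$ for almost every fixed choice of the links.

Suppose that some $\ell_j$ is a bridge, and let $c=a_j$. By \eqref{eq:paths},
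$K_c(0)=\kappa\xi-P$, where $P$ is a fixed linear combination of
$p_1,\dots,p_n$ in which $p_j$ has coefficient $\pm1$. Thus $P\ne0$ almost
everywhere. Since $\hat\phi_0$ vanishes at infinity,
\[
|H_\eps|\le\|\hat\phi_0\|_\infty^{N-1}|\hat\phi_0(\xi-P/\kappa)|\to0.
\]

Suppose now that all links are loops. Almost everywhere the $s_j$ are distinct,
and then the intervals $I_j=[s_j,s_j+\eps^2\tau_j)$ are disjoint and end before
$t$ when $\eps$ is small. The path $K_c$ equals $\kappa\xi-\sigma_cp_j$ on each
$I_j$ with $a_j=c$, and $\kappa\xi$ elsewhere. By \eqref{eq:F},
\[
H_\eps=\prod_{c=1}^N\hat\phi_0(\xi)^{\sigma_c}
\prod_{j=1}^ne^{i\sigma_{a_j}\tau_j(|\kappa\xi|^2-|\kappa\xi-\sigma_{a_j}p_j|^2)/2}
\ \longrightarrow\
\prod_{c=1}^N\hat\phi_0(\xi)^{\sigma_c}\prod_{j=1}^ne^{-i\sigma_{a_j}\tau_j|p_j|^2/2}.
\]

In both cases the limit is $\prod_c\hat\phi_0(\xi)^{\sigma_c}\prod_jf(\ell_j)$,
with $f(\ell)=\one_{a=b}\,e^{-i\sigma_a\tau|p|^2/2}$. So the right side of
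\eqref{eq:moment} tends to
$\prod_c\hat\phi_0(\xi)^{\sigma_c}\exp\{\int f\,d\nu\}$. Finally,
\eqref{eq:muD} with $k=0$ gives
\[
\int f\,d\nu=-\frac t2\sum_{c=1}^ND(0)^{\sigma_c}.
\]
This proves the proposition, and with it Theorem~\ref{thm:homo}.~$\Box$

\section{The high frequencies}\label{sec:high}

From here on we assume \eqref{eq:hyp2}. The remaining theorems all concern the
centered field
\[
Z_\eps(k)=\kappa^{-d/2}\big(\zeta_\eps(k)-\E\{\zeta_\eps(k)\}\big),
\]
because $\Psi_\eps(t,\xi)-\E\{\Psi_\eps(t,\xi)\}=Z_\eps(\xi)$ and
$\U_\eps(\xi)=Z_\eps(\kappa\xi)$.

\subsection*{A bound on the cumulants}

Recall that joint cumulants are determined recursively by
\begin{equation}\label{eq:cumdef}
\E\Big\{\prod_{c\in A}X_c\Big\}=\sum_{\pi}\prod_{B\in\pi}\cum(X_c:c\in B),
\end{equation}
where $\pi$ runs over the partitions of $A$. We estimate them by the connected
graph and spanning tree argument familiar from cluster expansions.

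\begin{lemma}\label{lem:cum}
The joint cumulant of $\zeta_\eps(k_c)^{\sigma_c}$, $c=1,\dots,N$, is given by
the right side of \eqref{eq:moment} restricted to the configurations whose
edges $\{a_j,b_j\}$ connect $\{1,\dots,N\}$. For $N\ge2$,
\begin{equation}\label{eq:cumbd}
\big|\cum\big(Z_\eps(k_1)^{\sigma_1},\dots,Z_\eps(k_N)^{\sigma_N}\big)\big|
\le C_N\kappa^{d(N-2)/2},
\end{equation}
with $C_N$ independent of $\eps$ and $k_1,\dots,k_N$.
\end{lemma}

\noindent{\bf Proof.}
Sort the configurations in \eqref{eq:moment} by the partition $\pi$ of the
copies into connected components. The weight $H_\eps$ is the product of the
weights of the components. There are $n!/\prod_Bn_B!$ ways to allot $n_B$ links
to each $B\in\pi$. The sums over connected configurations therefore satisfy
\eqref{eq:cumdef} for every set $A$ of copies, so they are the cumulants.

Fix labels $(a_j,b_j)_{j\le n}$ that give a connected graph. Choose $N-1$ links
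forming a spanning tree, rooted at $1$. Use the bound
$|H_\eps|\le\|\hat\phi_0\|_\infty\prod_{c\ge2}|\hat\phi_0(K_c(0)/\kappa)|$ and
integrate out all $s_j$ and $\tau_j$, which produces $t^n\prod_j\rho(p_j)$. On
the tree, bound $\rho$ by $\|\rho\|_\infty$. With the other momenta fixed, the
map from the tree momenta to $(K_2(0),\dots,K_N(0))$ is affine and triangular
with determinant $\pm1$. Indeed, the only tree momenta in $K_c(0)$ are that of
the link to the parent of $c$, with coefficient $\pm1$, and those of the links
to its children. The integral is thus at most
\[
t^n\|\rho\|_1^{n-N+1}\|\hat\phi_0\|_\infty
\big(\kappa^d\|\rho\|_\infty\|\hat\phi_0\|_1\big)^{N-1}.
\]
Sum over at most $N^{2n}$ labelings, and then over $n$ with the weight $1/n!$.
The result is at most $C_N\kappa^{d(N-1)}$. Centering does not affect cumulants
of order $N\ge2$, and multiplication by $\kappa^{-dN/2}$ gives
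\eqref{eq:cumbd}.~$\Box$

\medskip
Let $k$ depend on $\eps$ in any way. By \eqref{eq:cumbd}, all joint cumulants of
order at least three of the real and imaginary parts of $Z_\eps(k)$ tend to
zero. By the method of moments, \emph{$Z_\eps(k)$ converges in law to a
centered Gaussian as soon as $\E\{|Z_\eps(k)|^2\}$ and $\E\{Z_\eps(k)^2\}$
converge}, and their limits are the second moments of that Gaussian.

\subsection*{Convergence of the covariance}

Take $N=2$, $\sigma_1=+$ and $\sigma_2=\sigma$, and let $k_1,k_2$ depend on
$\eps$. By \eqref{eq:paths}, $K_2(0)+\sigma K_1(0)=k_2+\sigma k_1$. In terms of
$w=K_1(0)/\kappa$, the initial data thus enter $H_\eps$ through
\[
\Phi_\eps(w)=\hat\phi_0(w)\,
\hat\phi_0\Big(\frac{k_2+\sigma k_1}\kappa-\sigma w\Big)^\sigma.
\]
Keeping both factors $\hat\phi_0$ in the preceding proof, we get
\begin{equation}\label{eq:covbd}
|\E\{Z_\eps(k_1)Z_\eps(k_2)^\sigma\}|\le C\|\Phi_\eps\|_1.
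\end{equation}

Put $D_\sigma=(D+D^\sigma)/2$, so that $D_+=D$ and $D_-=\red$. On the paths $q$
from the introduction, let $M_k^\sigma$ be the measure whose part with $m$ jumps
is
\[
e^{-\int_0^tD_\sigma(q(u))du}\prod_{j=1}^m
\big[-\sigma D_\sigma(q_{j-1}-q_j,q_{j-1})\big]\,
dv_1\dots dv_m\,dq_1\dots dq_{m-1}.
\]
Then $M_k^-=M_k$. Since $|D(p,\cdot)|\le2\rho(p)$ and $\red\ge0$, for regular
$k$ this part has total variation at most
$(2t)^m\|\rho\|_1^{m-1}\|\rho\|_\infty/m!$. Also
$|\Phi_\eps|\le\|\hat\phi_0\|_\infty|\hat\phi_0|$. Limits on the right side of
\eqref{eq:covlim} below may therefore be taken separately for each $m$.

\begin{lemma}\label{lem:cov}
Let $k$ be regular, $k_1\to k$ and $k_2\to-\sigma k$. Given $w\in\R^d$ and a
path $q$ with $m$ jumps, set $Q_j=k-q_j$ for $j<m$, $Q_m=k_1-\kappa w$, and
\[
\Theta_\eps=\frac1{\eps^2}\sum_{j=1}^m(v_j-v_{j+1})h_\eps(Q_j),\qquad
h_\eps(Q)=(k_1-k_2)\cdot Q-\frac{1+\sigma}2|Q|^2.
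\]
Then
\begin{equation}\label{eq:covlim}
\E\{Z_\eps(k_1)Z_\eps(k_2)^\sigma\}
=\iint\Phi_\eps(w)e^{i\Theta_\eps}\,dw\,dM_k^\sigma+o(1).
\end{equation}
Moreover, the contribution of the paths with $m$ jumps tends to zero if, on
those paths,
\begin{equation}\label{eq:osc}
\eps^{-2}|h_\eps(Q_1)|\to\infty\quad\hbox{almost everywhere.}
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
By Lemma~\ref{lem:cum}, the covariance is $\kappa^{-d}$ times the part of
\eqref{eq:moment} with $m\ge1$ bridges and $l\ge0$ loops. List the bridges
first, in decreasing order of their times $s$, which we call $v_1>\dots>v_m$.
This replaces $1/(m+l)!$ by $1/l!$. For the $j$-th bridge, put $P_j=p$ if $a=1$
and $P_j=-p$ if $a=2$. Let $Q_j=P_1+\dots+P_j$, and $Q(u)=Q_j$ on
$[v_{j+1},v_j)$. For $j<m$ we take $q_j=k-Q_j$ as variables. In the last bridge
we replace $P_m$, as in~\cite{GR}, by $w=(k_1-Q_m)/\kappa$, and we replace
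$\tau$ by $\theta=\g(P_m)\tau$. Then
\[
\kappa^{-d}\mu(d\tau,dP_m)=\rho(P_m)\,e^{-\theta}d\theta\,dw,\qquad
P_m=q_{m-1}+(k_1-k)-\kappa w.
\]
We regard $\rho(P_m)$ as part of the integrand. The measure is again
independent of $\eps$, and the integrand is bounded by $C|\hat\phi_0(w)|$,
whose integrals are summable over $m$ and $l$. At the cost of $o(1)$, we may
replace any of the bounded factors of the integrand by its pointwise limit.

The values of $\hat R$ and $\g$ at $P_m$ tend to their values at $q_{m-1}$. For
$m=1$ this is the regularity of $k$. For $m\ge2$ it holds locally in measure,
by the continuity of translations. It then holds almost everywhere along a
subsequence of any sequence $\eps\to0$, which is enough. In particular,
$\tau=\theta/\g(P_m)$ has a finite limit.

As in Section~\ref{sec:low}, the intervals $[s,s+\eps^2\tau)$ are disjoint and
end before $t$ for small $\eps$. Outside them,
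\begin{equation}\label{eq:K12}
K_1(u)=k_1-Q(u),\qquad K_2(u)=k_2+\sigma Q(u).
\end{equation}
On the interval of a link $(a,b,s,\tau,p)$, the only change is that $K_a$ is
shifted by $-\sigma_ap$. The paths \eqref{eq:K12} produce the phase
$\Theta_\eps$, because
\[
|k_1|^2-|k_1-Q|^2+\sigma\big(|k_2|^2-|k_2+\sigma Q|^2\big)=2h_\eps(Q).
\]
Consequently,
\[
H_\eps=\Phi_\eps(w)e^{i\Theta_\eps}\prod_{\rm links}
e^{i\sigma_a\tau(|y|^2-|y-\sigma_ap|^2)/2},
\]
where $y$ is the value that \eqref{eq:K12} assigns to $K_a(s)$. It tends to
$q(s)$ if $a=1$, and to $-\sigma q(s)$ if $a=2$.

Pass to the limit in the last product and in $\rho(P_m)$. The factor
$\Phi_\eps e^{i\Theta_\eps}$ does not involve the loops, the variables $\tau$ or
the labels $a$, so these can be integrated out by \eqref{eq:muD}. The $j$-th
bridge has the limiting factor $e^{i\sigma_a\tau(|q_{j-1}|^2-|q_j|^2)/2}$, and
gives $-\sigma D_\sigma(q_{j-1}-q_j,q_{j-1})$. Since $D(\cdot)$ is even, each
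loop gives $-\int_0^tD_\sigma(q(s))ds$, and the sum over $l$ is the exponential
of this number. We have obtained $M_k^\sigma$, which proves \eqref{eq:covlim}.

For the last claim, note that $\Theta_\eps$ is affine in $v_1$ with slope
$\eps^{-2}h_\eps(Q_1)$, and $\Phi_\eps$ does not depend on $v_1$. As
in~\cite{GR}, apply the Riemann--Lebesgue lemma in $v_1$ and dominated
convergence in the other variables.~$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:high}.}
For $N=1$ all links are loops, so $K_1(0)=k_1$. As $\xi\ne0$,
\eqref{eq:moment} gives
\[
|\E\{\Psi_\eps(t,\xi)\}|\le e^{t\|\rho\|_1}\kappa^{-d/2}|\hat\phi_0(\xi/\kappa)|\to0.
\]
Now take $k_1=k_2=\xi$. For $\sigma=-$ we have $\Theta_\eps=0$ and
$\Phi_\eps=|\hat\phi_0|^2$, so
$\E\{|Z_\eps(\xi)|^2\}\to\widehat W_{\delta,s}(t,\xi)$ by \eqref{eq:covlim}. For
$\sigma=+$ we have $\Phi_\eps(w)=\hat\phi_0(w)\hat\phi_0(2\xi/\kappa-w)$, so
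$\E\{Z_\eps(\xi)^2\}\to0$ by \eqref{eq:covbd}. The limit is Gaussian by
Lemma~\ref{lem:cum}.~$\Box$

\section{The fluctuations of the low frequencies}\label{sec:fluct}

In this section Lemma~\ref{lem:cov} is applied with $k=0$.

\subsection*{The corrector at a fixed frequency}

{\bf Proof of Theorem~\ref{thm:cor}.}
By Lemma~\ref{lem:cum}, only the two second moments are needed. Take
$k_1=k_2=\kappa\xi$. For $\sigma=-$, again $\Theta_\eps=0$ and
$\Phi_\eps=|\hat\phi_0|^2$, so
$\E\{|\U_\eps(\xi)|^2\}\to\widehat W_{\delta,s}(t,0)$. For $\sigma=+$ and
$m\ge2$ we have $h_\eps(Q_1)=-|q_1|^2$, and \eqref{eq:osc} holds. This leaves
$m=1$, for which $q\equiv0$ and $Q_1=\kappa p$ with $p=\xi-w$. Hence
\[
\E\{\U_\eps(\xi)^2\}=-D(0,0)e^{-D(0)t}\int_0^t\!\int_{\R^d}
\hat\phi_0(\xi-p)\hat\phi_0(\xi+p)e^{-i\eps^{2\alpha-2}|p|^2v}\,dp\,dv+o(1).
\]
For $\alpha<1$ the integral tends to zero, by integrating in $v$ first. For
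$\alpha\ge1$ the exponential tends to $\chi_\alpha$.~$\Box$

\subsection*{The Wigner transform of the corrector}

We first show that distinct frequencies decorrelate.

\begin{lemma}\label{lem:decor}
Let $0$ be regular and $\alpha<1$. If $\xi_\eps\to\xi$, $\xi'_\eps\to\xi'$ and
$\xi\ne\xi'$, then $\E\{\U_\eps(\xi_\eps)\,\U_\eps(\xi'_\eps)^\sigma\}\to0$ for
both signs $\sigma$.
\end{lemma}

\noindent{\bf Proof.}
Take $k_1=\kappa\xi_\eps$ and $k_2=\kappa\xi'_\eps$. For $m=1$,
\[
\kappa^{-2}h_\eps(Q_1)\to(\xi-\xi')\cdot(\xi-w)-\frac{1+\sigma}2|\xi-w|^2,
\]
which is nonzero for almost every $w$. For $m\ge2$ we have $Q_1=-q_1$, and
$\kappa^{-2}|h_\eps(Q_1)|\to\infty$ whenever $(\xi-\xi')\cdot q_1\ne0$. Since
$\kappa/\eps\to\infty$, condition \eqref{eq:osc} holds for all $m$.~$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:wig}.}
Let $\tilde\varphi(\eta,\xi)$ be the Fourier transform of $\varphi$ in $x$, and
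put $U_\pm=\U_\eps(\xi\pm\eps^\beta\eta/2)$. The random variable in the theorem
is
\[
X_\eps=\int_{\R^{2d}}U_+U_-^*\,\tilde\varphi^*(\eta,\xi)\frac{d\eta\,d\xi}{(2\pi)^d}.
\]
By \eqref{eq:cumbd}, the moments of $\U_\eps$ are bounded uniformly in $\eps$
and in the frequency. So the limits of the mean and the variance of $X_\eps$ can
be taken under the integral sign.

For the mean, use Lemma~\ref{lem:cov} with $\sigma=-$ and
$k_{1,2}=\kappa\xi\pm\eps^2\eta/2$. Then $\Phi_\eps\to|\hat\phi_0|^2$ and
$\Theta_\eps\to-\eta\cdot\int_0^tq(u)du$, so that
\[
\E\{U_+U_-^*\}\to\|\hat\phi_0\|_2^2\int e^{-i\eta\cdot\int_0^tq(u)du}\,dM_0
=\int_{\R^d}e^{-i\eta\cdot x}\,\bar W_{\delta,s}(t,x,0)\,dx.
\]
By Fourier inversion, $\E\{X_\eps\}$ tends to the limit stated in the theorem.

For the variance, let $U'_\pm$ correspond to a second point $(\eta',\xi')$. By
\eqref{eq:cumdef}, the covariance of $U_+U_-^*$ and $U'_+U'^*_-$ is
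\[
\cum(U_+,U_-^*,U'^*_+,U'_-)+\E\{U_+U'^*_+\}\E\{U_-^*U'_-\}
+\E\{U_+U'_-\}\E\{U_-^*U'^*_+\}.
\]
The first term is $O(\kappa^d)$ by \eqref{eq:cumbd}. The other two tend to zero
for $\xi\ne\xi'$ by Lemma~\ref{lem:decor}. Thus the variance of $X_\eps$ tends
to zero.~$\Box$

\end{document}
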